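\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,microtype,hyperref}

\title[A short disproof of determinant approximation]{A short disproof of the\\ determinant approximation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 20C07}
\keywords{Fuglede--Kadison determinant, Heisenberg group, approximation}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fk}[1]{\det\nolimits_{\mathcal{R}(#1)}}

\begin{document}

\begin{abstract}
Kammeyer showed that the element \(1-2a+2b\) of the Heisenberg group ring has Fuglede--Kadison determinant \(2\), while its reductions modulo powers of three have determinant at most \(\sqrt[3]{5}\). We give short proofs of both facts. The bound comes from rotating words in \(a\) and \(b\). The value \(2\) comes from an explicit conjugation that deletes the constant term. The only theorem on Fuglede--Kadison determinants that we use is their multiplicativity.
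\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that the following conjecture fails.

\begin{conjecture} \label{conj}
Suppose that \((G_i)\) is a descending chain of finite index normal subgroups of a group \(G\) whose intersection is trivial. If \(A\) is a matrix over \(\Q G\) and \(A_i\) is its image over \(\Q(G/G_i)\), then the Fuglede--Kadison determinants of the right multiplication operators converge:
\[ \fk{G/G_i} R_{A_i} \longrightarrow \fk{G} R_A. \]
\end{conjecture}

The counterexample was found by H.\,Kammeyer~\cite{Kammeyer}. It lives on the Heisenberg group \(H = H_3(\Z)\) of upper unitriangular integer matrices of size three. Put
\[ a = \left(\begin{smallmatrix} 1&1&0\\ 0&1&0\\ 0&0&1 \end{smallmatrix}\right), \qquad
b = \left(\begin{smallmatrix} 1&0&0\\ 0&1&1\\ 0&0&1 \end{smallmatrix}\right), \qquad
c = \left(\begin{smallmatrix} 1&0&1\\ 0&1&0\\ 0&0&1 \end{smallmatrix}\right), \]
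so that \(c\) is central and \(ab = bac\).

\begin{theorem}[Kammeyer] \label{thm:main}
Let \(A = 1-2a+2b \in \Z H\), and let \(H_i \le H\) be the kernel of reduction modulo \(3^i\). For every \(i \ge 1\),
\[ \fk{H/H_i} R_{A_i} \le \sqrt[3]{5} < 2 = \fk{H} R_A. \]
In particular, the left hand side has limit superior at most \(\sqrt[3]{5}\).
\end{theorem}

\subsection{Motivation for the conjecture}

We only need the determinant of a single element \(A \in \C G\). Let \(\mu\) be the spectral measure of \(|R_A| = (R_A^* R_A)^{1/2}\) at the unit vector \(1 \in \ell^2 G\). Then
\begin{equation} \label{eq:def}
\fk{G} R_A = \exp \int_{(0,\infty)} \log t \,\mathrm{d}\mu(t).
\end{equation}
Determinants of this kind define \(\ell^2\)-torsion, and Conjecture~\ref{conj} would have allowed one to compute that invariant from finite coverings. The problem is recorded in \cite[Question~13.52]{Lueck}. We refer to \cite{Kammeyer} for its history and for the consequences of Theorem~\ref{thm:main} for torsion approximation.

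\subsection{History of the counterexample}

The example rests on J.\,Boschheidgen's discovery~\cite{Boschheidgen} that \(a-b\) is nilpotent on a large part of \(\C(H/H_i)\). Following him, Kammeyer splits this space into eigenspaces of \(c\) and evaluates a power of \(a-b\) on those with primitive eigenvalue. The exact limit \(2^{1/4}\) of the finite determinants has since been announced in \cite[Appendix~J.5]{Guo}.

Both \cite{Kammeyer} and \cite{Guo} take the infinite determinant from the literature. Kammeyer uses a formula of D.\,Lind and K.\,Schmidt (see \cite{Lind-Schmidt}) in the version proved by C.\,Deninger \cite[Theorem~11]{Deninger}. Its proof disintegrates the group von Neumann algebra into rotation algebras. It then applies a Brown measure computation of Dykema and Schultz~\cite{Dykema-Schultz}, which builds on the Haagerup--Schultz theory of invariant subspaces. After regrouping \(A\) as \((1+2b)-2a\), one could use the easier \cite[Proposition~5]{Deninger} in the fibers; compare also \cite[Theorem~12.2]{Fang}. That route still needs the disintegration, the uniform ergodic theorem, and either Brown measures or the subharmonicity of the logarithmic determinant.

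\subsection{Background on the proof}

We use none of these tools. Each half of the theorem is reduced to one identity.

Over the quotient of level \(q = 3^i\), the identity is
\[ (a-b)^q\, c^{q/3} = (a-b)^q. \]
It bounds the rank of \((a-b)^q\) directly, so the regular representation need not be decomposed. It is a group ring form of Potter's theorem~\cite{Potter} that \((x+y)^q = x^q+y^q\) if \(x\) and \(y\) commute up to a primitive \(q\)-th root of unity. We prove it by rotating words, a familiar device for Gaussian binomial coefficients; see for instance~\cite{Sagan}. The parity argument and the crude bound \(5\) that finish this half are as in~\cite{Kammeyer}.

Over \(H\), the identity is
\[ A a^{-1} = E\,(2ba^{-1}-2)\,E^{-1}. \]
It holds on each of countably many central summands of the group von Neumann algebra, and it reduces the problem to the polynomial \(2z-2\). The operator \(E\) is a version of the quantum dilogarithm~\cite{Faddeev-Kashaev}, and conjugation by it is known from quantum cluster mutations~\cite{Fock-Goncharov}. Its logarithm is the classical Fourier series solution of a cohomological equation over a circle rotation, a small divisor series of the type studied by Hardy and Littlewood~\cite{Hardy-Littlewood}. Our contribution is the observation that these old devices suffice for Theorem~\ref{thm:main}. The terms of \(\log E\) have their poles where \(c\) is a root of unity, and those are the only values that \(c\) takes in a finite quotient.

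\subsection{Outline of the article}

Section~\ref{sec:finite} proves the upper bound in Theorem~\ref{thm:main} and Section~\ref{sec:infinite} proves the equality. The two sections are independent.

\section{The finite determinants} \label{sec:finite}

Let \(q = 3^i\) with \(i \ge 1\), and let \(Q = H/H_i\). In this section \(a,b,c\) stand for their images in \(Q\), each of which has order~\(q\).

\begin{proposition} \label{prop:rotation}
In \(\Z Q\) we have \((a-b)^q\, c^{q/3} = (a-b)^q\).
\end{proposition}

\begin{proof}
Expand \((a-b)^q = \sum_{k=0}^q (-1)^k S_k\), where \(S_k\) is the sum of all words with \(k\) letters \(b\) and \(q-k\) letters \(a\). The two outer terms cancel, since \(S_0 = S_q = 1\) and \(q\) is odd.

Let \(0<k<q\), and move the first letter of a word in \(S_k\) to the end, using \(ab = bac\). A letter \(a\) passes \(k\) letters \(b\) and produces the factor \(c^k\). A letter \(b\) passes \(q-k\) letters \(a\) and produces \(c^{-(q-k)}\), which is again \(c^k\). This rotation permutes the words in \(S_k\), so \(S_k = S_k c^k\). Every nontrivial subgroup of the cyclic \(3\)-group \(\langle c \rangle\) contains \(c^{q/3}\). Hence \(c^{q/3}\) is a power of \(c^k\), and \(S_k c^{q/3} = S_k\).
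\end{proof}

Let \(T\) be right multiplication by \(a-b\) on \(\C Q\). By the proposition, every vector in the image of \(T^q\) is constant on the cosets of the subgroup \(\langle c^{q/3} \rangle\) of order three. So \(T^q\) has rank at most \(|Q|/3\). Therefore at most \(|Q|/3\) eigenvalues \(\lambda\) of \(T\), counted with algebraic multiplicity, are nonzero. As \(|\lambda| \le \lVert T \rVert \le 2\), we get
\[ |\det\nolimits_\C (I-2T)| = \prod_\lambda |1-2\lambda| \le 5^{|Q|/3}. \]
This determinant is an odd integer, so \(R_{A_i} = I-2T\) is invertible. The measure in~\eqref{eq:def} gives mass \(1/|Q|\) to each of its \(|Q|\) singular values, and thus
\[ \fk{Q} R_{A_i} = |\det\nolimits_\C(I-2T)|^{1/|Q|} \le \sqrt[3]{5}. \]

\section{The infinite determinant} \label{sec:infinite}

Consider a von Neumann algebra with a faithful normal finite trace \(\tau\), not necessarily normalized. For an element \(x\), define a measure on \([0,\infty)\) by \(\mu_x(S) = \tau(\mathbf{1}_S(|x|))\), and set
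\[ \Delta(x) = \exp \int_{[0,\infty)} \log t \,\mathrm{d}\mu_x(t), \qquad \text{where } \log 0 = -\infty. \]
The theorem of Fuglede and Kadison says that \(\Delta(xy) = \Delta(x)\Delta(y)\) for all \(x\) and \(y\); see \cite[\S 5]{Fuglede-Kadison}, \cite[I.6.11]{Dixmier}, or \cite[\S 2]{Deninger} for this formulation. In particular, \(\Delta\) is invariant under conjugation by invertible elements.

Let \(\cN \supset \C H\) be the group von Neumann algebra of \(H\), with the trace \(\tau\) that reads off the coefficient of~\(1\). The measure \(\mu\) in~\eqref{eq:def} equals \(\mu_A\), because the two have the same even moments \(\tau((AA^*)^k) = \tau((A^*A)^k)\). It is therefore enough to show \(\Delta(A) = 2\), as this also rules out an atom at zero.

If \(g \in H\) has infinite order, then \(\tau(g^k) = 0\) for \(k \neq 0\). So the spectral measure of the unitary \(g\) is the Haar probability measure \(m\) on \(S^1\). We shall use this for \(g = c\) and for \(g = ba^{-1}\).

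\begin{proposition} \label{prop:conjugation}
There are countably many pairwise orthogonal central projections \(P_n \in \cN\) with sum \(1\) such that the images of \(Aa^{-1}\) and \(2ba^{-1}-2\) are conjugate in each algebra \(P_n\cN\).
\end{proposition}

\begin{proof}
Consider the increasing sequence of sets given by \(\Omega_0 = \emptyset\) and
\[ \Omega_n = \Bigl\{ z \in S^1 : |1-z^k| \ge \frac{1}{nk^2} \text{ for all } k \ge 1 \Bigr\} \qquad (n \ge 1). \]
The map \(z \mapsto z^k\) preserves \(m\), and the arc \(|1-z| < \delta\) has measure at most \(\delta\). Hence \(m(S^1 \setminus \Omega_n) \le \sum_k 1/(nk^2) \le 2/n\). It follows that the spectral projections \(P_n = \mathbf{1}_{\Omega_n \setminus \Omega_{n-1}}(c)\) sum to \(1\). They are central because \(c\) is, and we discard those that vanish.

Now fix \(n\) and calculate in \(P_n\cN\), keeping the names \(1,a,b,c\) for the images of these elements. Here \(1-c^k\) has an inverse of norm at most \(nk^2\), so the series
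\[ L = \sum_{k=1}^\infty \frac{(-1)^{k-1}}{k\,2^k}\, b^{-k} (1-c^k)^{-1} \]
converges in norm. Since \(a^{-1}b^{-k}a = b^{-k}c^k\), we have
\[ L - a^{-1}La = \sum_{k=1}^\infty \frac{(-1)^{k-1}}{k\,2^k}\, b^{-k} = \log\bigl(1+\tfrac12 b^{-1}\bigr). \]
Both \(L\) and \(a^{-1}La\) lie in the commutative von Neumann algebra generated by \(b\) and \(c\). So the invertible element \(E = \exp L\) commutes with \(b\) and satisfies \(E a^{-1} E^{-1} a = 1+\frac12 b^{-1}\). Consequently
\[ E\,(2ba^{-1}-2)\,E^{-1} = 2b\bigl(1+\tfrac12 b^{-1}\bigr)a^{-1} - 2 = Aa^{-1}. \qedhere \]
\end{proof}

Let \(\Delta_n\) be the determinant of \(P_n\cN\) with respect to the restriction of \(\tau\). For \(x \in \cN\), the measure \(\mu_x\) is the sum of the measures \(S \mapsto \tau(P_n \mathbf{1}_S(|x|))\), and these are the measures that define \(\Delta_n(P_nx)\). As the logarithm is bounded above on \([0,\lVert x \rVert]\), monotone convergence gives
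\[ \log \Delta(x) = \sum_n \log \Delta_n(P_n x) \in [-\infty,\infty). \]
By Proposition~\ref{prop:conjugation}, the sums for \(x = Aa^{-1}\) and for \(x = 2ba^{-1}-2\) agree term by term. Since \(a\) is unitary and \(\int_{S^1} \log|z-1| \,\mathrm{d}m(z) = 0\), we conclude that
\[ \Delta(A) = \Delta(Aa^{-1}) = \Delta(2ba^{-1}-2) = \exp \int_{S^1} \log|2z-2| \,\mathrm{d}m(z) = 2. \]
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
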